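\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rhob}{\underline{\rho}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf \underline{Step #1}: #2.}\ }
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem*{rough}{Theorem 1 {\it (Short version)}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Free-surface Euler equations with density]{A short proof of well-posedness for the free-surface Euler equations with density variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
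\subjclass[2020]{35Q35, 35R35, 76B03}
\keywords{Euler equations, free surface, topography, density variations, Helmholtz filter}

\begin{abstract}
We give a short proof of Fradin's well-posedness theorem for the incompressible Euler equations with a free surface, a non-flat bottom, vorticity and variable density, including the dependence of the lifespan on the shallow water parameter. The solution is the limit of a one-parameter family of systems in which the surface is carried by a Helmholtz-filtered velocity. These systems lose no derivative and satisfy the same energy estimate as the Euler equations. A single estimate therefore gives the existence of the solution, its lifespan and its continuity in time. The bound on the lifespan involves a low-order norm of the initial density, which the original proof uses but the original statement omits.
\end{abstract}
\maketitle

\section{Introduction}
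\subsection{Physical setting}
Consider an ideal incompressible fluid that occupies the domain
\[
\Omega_t:=\{(x,z)\in\R^d\times\R:\ -1+\beta b(x)<z<\epsilon\eta(t,x)\},\qquad d\in\{1,2\},
\]
with velocity $\epsilon U=\epsilon(V,w)$ and density $\varrho:=\rhob+\epsilon\delta\rho$. The gravity $g$ and the reference density $\rhob$ are positive constants. The parameters $\epsilon,\beta,\delta\in[0,1]$ measure the waves, the topography and the density variations, and $\mu\in(0,1]$ is the shallow water parameter. In the scaling of \cite{Fra25}, the equations are
\begin{equation}\label{euler}
\left\{\begin{aligned}
\varrho\,(\partial_t+\epsilon U\cdot\nabla_{x,z})V+\nabla P+g\rhob\nabla\eta&=0,\\
\mu\varrho\,(\partial_t+\epsilon U\cdot\nabla_{x,z})w+\partial_zP+g\delta\rho&=0,\\
(\partial_t+\epsilon U\cdot\nabla_{x,z})\rho&=0,\\
\nabla\cdot V+\partial_zw&=0,
\end{aligned}\right.\qquad\text{in }\Omega_t,
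\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
P=0\ \text{ and }\ \partial_t\eta+\epsilon V\cdot\nabla\eta=w\ \text{ at the surface},\qquad w=\beta\nabla b\cdot V\ \text{ at the bottom}.
\end{equation}
The scaled vorticity $\omega$ has components $\mu^{-1/2}\partial_zV-\sqrt\mu\,\nabla w$ and, if $d=2$, $\partial_1V_2-\partial_2V_1$. The depth and the Rayleigh--Taylor coefficient are
\[
h:=1-\beta b+\epsilon\eta,\qquad a:=g\rhob-\epsilon(\partial_zP)_{|z=\epsilon\eta}.
\]

For irrotational flows of constant density, we refer to \cite{Wu97}, to \cite{Lan13} for estimates uniform in $\mu$, and to \cite{FM26} for large times over a non-flat bottom. With vorticity, solutions have been constructed by a Nash--Moser scheme \cite{Lin05}, by tangential smoothing of the Lagrangian flow \cite{CS07,CS10}, by paradifferential methods \cite{WZZZ21} and by time discretization \cite{IPTT23}. The dependence on $\mu$ is tracked in \cite{CL15,Mel17}, still for constant density. The full system \eqref{euler}--\eqref{bc} was solved by Fradin \cite[Theorem 1]{Fra25}, and we know of no other proof of that theorem. Our purpose is to give a simpler one.

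\subsection{Main result: well-posedness of \eqref{euler}}
Let $s\ge4$ be an integer. This is the range of \cite{Fra25}, where $s\ge s_0+2$ for an integer $s_0>\frac{d+1}2$. Sobolev norms in $\Omega_t$ are computed after the change of variables \eqref{phi}. Let $M,c_*>0$. The initial data are divergence free and tangent to the bottom, and they determine the initial pressure (Subsection~\ref{ss:pressure}). We assume that, at $t=0$,
\begin{gather}
|b|_{H^{s+3/2}}\le M,\tag{H.1}\label{H1}\\
h\ge c_*,\qquad\varrho\ge c_*,\qquad a\ge c_*,\tag{H.2}\label{H2}\\
\|(V,\sqrt\mu\,w,\sqrt\mu\,\rho)\|_{H^s}+|\eta|_{H^s}+\|\omega\|_{H^{s-1}}\le M.\tag{H.3}\label{H3}
\end{gather}
For the uniform bound on the lifespan we also assume that, at $t=0$,
\begin{equation}
\|\rho\|_{H^3}\le M.\tag{H.4}\label{H4}
\end{equation}
The complete statement, with its blow-up criterion, is in Subsection~\ref{ss:existence}.

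\begin{rough}
Under \eqref{H1}--\eqref{H4}, the problem \eqref{euler}--\eqref{bc} has a unique solution, continuous in time with values in $H^s$, on $[0,T/(\epsilon\vee\beta\vee\frac\delta\mu)]$. The constant $T>0$ does not depend on $\epsilon,\beta,\delta,\mu$.
\end{rough}

\begin{remark}[The assumption \eqref{H4}]
This assumption is not printed in \cite[Theorem 1]{Fra25}, but the proof given there relies on it. The energy of \cite[Section 3.2]{Fra25} contains $\|\rho\|_{H^{s_0+1}}^2$ with no factor $\mu$, and the pressure estimate \cite[Proposition 3.1]{Fra25} assumes a bound on $\rho$ itself. Together, \eqref{H3} and \eqref{H4} say that this energy is bounded at $t=0$, for the smallest admissible value $s_0=2$. Existence, uniqueness and the blow-up criterion are proved below without \eqref{H4}. We do not claim the uniform lifespan without it. Since only the product $\delta\rho$ matters in \eqref{euler}, what \eqref{H1}--\eqref{H3} alone give is the lifespan $T/(\epsilon\vee\beta\vee\delta\mu^{-3/2})$, for $\delta\le\sqrt\mu$.
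\end{remark}

\begin{remark}[The uniform estimates fail without \eqref{H4}]
Take $d=1$, $\epsilon=1$, $\beta=\delta=0$, and set $y=(x/\sqrt\mu,z+\frac12)$. For a non-zero $\chi\in C_c^\infty((0,\frac14))$, the vortex
\[
(V,\sqrt\mu\,w)=\mu^{\frac s2-\frac14}\chi(|y|)\,(-y_2,y_1),\qquad\eta=0,
\]
is steady, with a compactly supported pressure. Let $\sqrt\mu\,\rho_{|t=0}$ be a fixed test function equal to $z+\frac12$ for $|x|,|z+\frac12|\le\frac14$. Then \eqref{H1}--\eqref{H3} hold uniformly in $\mu$. On $|y|\le\frac14$ we have $\sqrt\mu\,\rho=y_2\cos\vartheta-y_1\sin\vartheta$, with $\vartheta=t\mu^{\frac s2-\frac34}\chi(|y|)$. Hence $\|\sqrt\mu\,\rho(t)\|_{H^s}\ge ct/\sqrt\mu$ for fixed $t>0$ and small $\mu$, and the bound \eqref{H3} is not propagated.

For $\delta>0$ we expect, heuristically, that the lifespan is affected too. An unstable stratification has a linear growth rate of order $(\epsilon\delta|\partial_z\rho|/\mu)^{1/2}$. This is $O(\epsilon\vee\frac\delta\mu)$ under \eqref{H4}, whereas \eqref{H3} allows it to reach $\mu^{-1/4}$ when $\epsilon=1$ and $\delta=\mu$.
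\end{remark}

\begin{remark}[The method]
In \cite{Fra25}, solutions are built in a second, semi-Lagrangian, system of coordinates, with two mollifiers and a dispersive term. The three parameters are then removed in turn, each with its own energy estimate. We use one system of coordinates and one regularization: the surface is transported by $\tilde u=(1-\nu\Delta)^{-1}u$ instead of the velocity $u$. It is then one derivative smoother than $u$, and Picard's iteration applies. The point is that the inverse of this filter is a differential operator. One integration by parts therefore turns the critical boundary term of the energy estimate into
\[
\frac12\frac d{dt}\int_{\R^d}a\,\big(|\partial^\alpha\eta|^2+\nu|\nabla\partial^\alpha\eta|^2\big),
\]
up to errors that are uniform in $\nu$ and $\mu$. No correction term and no further regularization is needed.

The other ingredients are known. Tangential smoothing of the transport velocity is due to Coutand and Shkoller \cite{CS07}; it is combined with a correction term in \cite{GW19} and with dispersion in \cite{Fra25}. The filter is that of the Leray-$\alpha$ model \cite{CHOT05}. As in \cite{MR17,CL15,Fra25}, we estimate horizontal derivatives with Alinhac's good unknown \cite{Ali89} and vertical ones with the vorticity. For uniqueness we adapt the distance functional of \cite{IPTT23}, and for continuity in time we follow the argument in \cite[Chapter 2]{Maj84}.
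\end{remark}

\subsection{Plan of the paper}
Section~\ref{s:strip} moves the problem to a fixed strip and introduces the filtered system. Section~\ref{s:estimates} contains the pressure and energy estimates, followed by the proofs of uniqueness and existence. Apart from elliptic regularity with smooth coefficients, the only outside tools are the textbook facts listed in Appendix~\ref{app}.

\subsection{Notations}
\begin{itemize}
\item We set $n:=d+1$ and $S:=\R^d\times(-1,0)$, with variables $(x,r)$. Vectors are written $v=(v',v_n)$, and $e_n$ is the vertical unit vector.
\item The symbols $\nabla$, $\Delta$, $\partial^\alpha$, $\partial^\theta$ denote \emph{horizontal} derivatives.
\item $\|\cdot\|_k$ and $|\cdot|_k$ are the Hilbert norms of $H^k(S)$ and $H^k(\R^d)$, and $\|\cdot\|_\infty$, $|\cdot|_\infty$ are the sup norms.
\item We write $\vee$ for the maximum, and $\gamma:=\delta/\sqrt\mu$, $\lambda:=\delta/\mu$, $\kappa:=\epsilon\vee\beta\vee\lambda$. We often use that
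\[
\gamma\le\lambda,\qquad\sqrt\mu\,\gamma\le1,\qquad\gamma(1+\gamma)\le2\lambda,\qquad(\epsilon\vee\beta)(1+\lambda)\le2\kappa.
\]
\end{itemize}

\section{The equations in a fixed strip}\label{s:strip}
\subsection{Flattening the domain}
For a constant $\tau\in[0,\frac12]$, let
\begin{equation}\label{phi}
h:=1-\tau-\beta b+\epsilon\eta,\qquad\varphi:=-1+\beta b+(1+r)h.
\end{equation}
When $\tau=0$, the map $(x,r)\mapsto(x,\varphi)$ sends $S$ onto $\Omega_t$. A positive $\tau$ lowers the surface, and only serves to smooth the initial data. The Eulerian derivatives become the commuting operators
\[
\partial_z:=h^{-1}\partial_r,\qquad\partial_t^\varphi:=\partial_t-(\partial_t\varphi)\partial_z,\qquad\nabla^\varphi:=\nabla-(\nabla\varphi)\partial_z.
\]
We set
\[
u:=(V,\sqrt\mu\,w),\qquad q:=P+g\rhob\eta,\qquad D:=(\nabla^\varphi,\mu^{-1/2}\partial_z),\qquad N:=(-\nabla\varphi,\mu^{-1/2}).
\]
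Thus $u\cdot N=w-V\cdot\nabla\varphi$ and $a=g\rhob-\epsilon(\partial_zq)_{|r=0}$. We identify $\omega$ with $\curl u:=(D_iu_j-D_ju_i)_{i,j}$. The identity
\begin{equation}\label{piola}
h\,D\cdot v=\nabla\cdot(hv')+\partial_r(v\cdot N)
\end{equation}
gives Green's formula
\begin{equation}\label{green}
\int_Sh\,(v\cdot Df+f\,D\cdot v)=\int_{r=0}f\,v\cdot N-\int_{r=-1}f\,v\cdot N.
\end{equation}

\subsection{The filtered system}
For $\nu\in[0,\mu]$, define
\[
J:=(1-\nu\Delta)^{-1},\qquad\tilde u=(\tilde V,\sqrt\mu\,\tilde w):=(1+r)Ju-ru,\qquad\Dt:=\partial_t^\varphi+\epsilon\tilde u\cdot D.
\]
So $\tilde u=Ju$ at the surface and $\tilde u=u$ at the bottom. We study the system
\begin{equation}\label{Enu}\tag{$E_\nu$}
\left\{\begin{aligned}
&\varrho\,\Dt u+Dq+g\gamma\rho\,e_n=0,\qquad\Dt\rho=0,\qquad D\cdot u=0&&\text{in }S,\\
&q=g\rhob\eta,\qquad\partial_t\eta=\tilde u\cdot N&&\text{at }r=0,\\
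&u\cdot N=0&&\text{at }r=-1.
\end{aligned}\right.
\end{equation}
For $\nu=\tau=0$ this is \eqref{euler}--\eqref{bc}. If $\partial$ is $\partial_z$ or a component of $D$, then
\begin{equation}\label{commute}
\Dt\,\partial f=\partial\,\Dt f-\epsilon\,\partial\tilde u\cdot Df.
\end{equation}

A \emph{state} is a triple $(u,\rho,\eta)$ of class $H^s$ with $\inf h>0$, $\inf\varrho>0$, $D\cdot u=0$, and $u\cdot N=0$ at $r=-1$. A \emph{solution} on a compact time interval is a weakly continuous family of states, with $h$ and $\varrho$ bounded away from zero, that satisfies \eqref{Enu} for some $q\in L^\infty_tH^1(S)$. When $\nu>0$, we also require $(u,\rho)$ to be continuous in $H^s$ and $(\eta,q)$ to be continuous in $H^{s+1}$. We measure a state by
\[
\Nn:=\|u\|_s+\|D_nu\|_{s-1}+\|\rho\|_3+\sqrt\mu\,\|\rho\|_s+|\eta|_s+\sqrt\nu\,|\eta|_{s+1}.
\]
Assumption \eqref{H1} is in force throughout. Unless otherwise stated, the constants in $\lesssim$ and $O(\cdot)$ depend only on $d,s,g,\rhob,M$, on an upper bound for $\Nn$, and on lower bounds for $h$ and $\varrho$. \emph{They do not depend on $\epsilon,\beta,\delta,\mu,\nu,\tau$.} For instance, $\|(\nabla\varphi,\nabla h)\|_{s-1}\lesssim\epsilon\vee\beta$.

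\begin{lemma}\label{l:field}
For a solution of \eqref{Enu}, we have $\Dt=\partial_t+B\cdot\nabla_{x,r}$, where
\begin{equation}\label{B}
B:=(\epsilon\tilde V,\sigma),\qquad\sigma:=\epsilon h^{-1}\big(\tilde u\cdot N-(1+r)(\tilde u\cdot N)_{|r=0}\big).
\end{equation}
The field $B$ is tangent to $\partial S$, and
\[
\|(Du,D\tilde u,w,\tilde w)\|_{s-1}+|(V,w)_{|r=0}|_{s-1}+|\partial_t\eta|_{s-1}\lesssim1,\qquad\|B\|_{s-1}\lesssim\epsilon.
\]
\end{lemma}
\begin{proof}
The formula and the tangency follow from $\partial_t\varphi=\epsilon(1+r)\partial_t\eta$ and the boundary conditions. The norm $\Nn$ bounds $Du$ and $\partial_rw=hD_nu_n$ in $H^{s-1}$. Integrating from the bottom, where $w=\beta\nabla b\cdot V$, bounds $w$ and its trace. Next, $J$ is a contraction of each $H^k$ and commutes with derivatives. The only new term in $D_n\tilde u$ is $h^{-1}\mu^{-1/2}(J-1)u$, and $\|(J-1)u\|_{s-1}\lesssim\sqrt\nu\le\sqrt\mu$. The bounds on $\partial_t\eta$ and $B$ follow.
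\end{proof}

\begin{lemma}\label{l:divcurl}
Every state satisfies
\[
\|u\|_s+\|D_nu\|_{s-1}\le C\Big(\|u\|_0+\sum_{|\alpha|=s}\|\partial^\alpha u\|_0+\|\omega\|_{s-1}\Big),
\]
where $C$ depends only on $d,s,M$, $|\eta|_s$ and $\inf h$.
\end{lemma}
\begin{proof}
With $p:=\sqrt\mu\,\nabla\varphi$ we have $\nabla^\varphi=\nabla-pD_n$. The definition of $\omega$ and the condition $D\cdot u=0$ read
\[
D_nV+p\,D_nu_n=(\omega_{nj})_{j\le d}+\nabla u_n,\qquad D_nu_n-p\cdot D_nV=-\nabla\cdot V.
\]
This linear system for $D_nu$ has determinant $1+|p|^2$. Hence
\begin{equation}\label{normal}
D_nu=L(p)(\omega,\nabla u),\qquad\partial_ru=\sqrt\mu\,h\,L(p)(\omega,\nabla u),
\end{equation}
where the linear map $L(p)$ is smooth in $p$. Since $p$ is affine in $r$ with values in $H^{s-1}(\R^d)$, all $r$-derivatives of $hL(p)$ are multipliers of $H^k(\R^d)$ for $0\le k\le s-1$. Apply $\partial^\alpha\partial_r^l$ to the second identity, with $|\alpha|+l\le s-1$. This bounds the derivatives of $u$ of vertical order $l+1$ in terms of $\omega$ and of those of vertical order at most $l$. Induction on $l$ bounds $\|u\|_s$, and the first identity then bounds $\|D_nu\|_{s-1}$.
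\end{proof}

\subsection{The good unknown}
For $|\alpha|=s$, define
\begin{equation}\label{good}
\dot f:=\partial^\alpha f-\psi\,\partial_zf,\qquad\psi:=\epsilon(1+r)\partial^\alpha\eta.
\end{equation}
The correction vanishes at the bottom.

\begin{lemma}\label{l:alinhac}
For a solution of \eqref{Enu} with $\nu>0$, and for $f\in H^s(S)$,
\[
\|\partial^\alpha Df-D\dot f\|_0\lesssim(\epsilon\vee\beta)\|D_nf\|_{s-1},\qquad\|\partial^\alpha\Dt u-\Dt\dot u\|_0\lesssim(\epsilon\vee\beta)(1+\|\Dt u\|_3).
\]
\end{lemma}
\begin{proof}
Let $X=c\,\partial_t+X'\cdot\nabla+X^r\partial_r$, with $c$ constant. By Leibniz's rule and \eqref{moser},
\[
\partial^\alpha Xf=X\partial^\alpha f+(\partial^\alpha X^r)\partial_rf+\mathcal Rf,\qquad\|\mathcal Rf\|_0\lesssim\|\nabla X'\|_{s-1}\|\nabla f\|_{s-1}+\|\nabla X^r\|_{s-2}\|\nabla\partial_rf\|_{s-2}.
\]
Write the same identity for $\varphi$, multiply it by $\partial_zf$, and subtract. The term $\partial^\alpha X^r$ cancels. Since $\partial^\alpha\varphi=\psi-\beta r\partial^\alpha b$, we obtain
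\begin{equation}\label{alinhac}
\partial^\alpha Xf-X\dot f=\psi\,X\partial_zf+\big(\partial^\alpha X\varphi+\beta X(r\partial^\alpha b)-\mathcal R\varphi\big)\partial_zf+\mathcal Rf.
\end{equation}
If $X$ is $\partial_z$ or a component of $\nabla^\varphi$, then $X'$ and $X\varphi$ are constant, and $\|\nabla X^r\|_{s-2}\lesssim\epsilon\vee\beta$. The right-hand side of \eqref{alinhac} is then $O((\epsilon\vee\beta)\|\partial_zf\|_{s-1})$ in $L^2$, which gives the first estimate.

Now take $X=\Dt$ and $f=u$. Here $\|\nabla X'\|_{s-1}+\|\nabla X^r\|_{s-2}\lesssim\epsilon$ by Lemma~\ref{l:field}. Since $\Dt\varphi=\epsilon\tilde w$, the term $(\partial^\alpha\Dt\varphi)\partial_zu=\epsilon(\partial^\alpha\tilde u_n)D_nu$ is $O(\epsilon)$ in $L^2$. Finally, $\|\Dt\partial_zu\|_\infty\lesssim1+\|\Dt u\|_3$ by \eqref{commute}.
\end{proof}

\section{Estimates and proof of Theorem~\ref{thm}}\label{s:estimates}
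\subsection{The pressure}\label{ss:pressure}
Let $\nabla_\mu:=(\nabla,\mu^{-1/2}\partial_r)$ and $\mathcal H:=\{\phi\in H^1(S):\phi_{|r=0}=0\}$.

\begin{lemma}\label{l:elliptic}
Let $k\ge2$ and $F\in H^k(S)^n$. Let $A\ge c>0$ be a symmetric matrix field with $A-A_\infty\in H^{k\vee3}(S)$ for a constant matrix $A_\infty$. There is a unique $\Pi\in\mathcal H$ such that
\begin{equation}\label{weak}
\int_S(A\nabla_\mu\Pi-F)\cdot\nabla_\mu\phi=0\qquad\text{for all }\phi\in\mathcal H.
\end{equation}
It satisfies $\|\nabla_\mu\Pi\|_k\le C(\|F\|_k+\|A-A_\infty\|_k\|F\|_2)$, where $C$ depends only on $k$, $c$, $|A_\infty|$ and $\|A-A_\infty\|_3$.
\end{lemma}
\begin{proof}
The Lax--Milgram lemma gives $\Pi$, and $G:=\nabla_\mu\Pi$ satisfies $\|G\|_0\le\|F\|_0/c$. By approximation we may assume that $A-A_\infty$ and $F$ lie in every $H^m$, and then so does $G$. Set
\[
K:=\|F\|_k+\|G\|_{k-1}+\|A-A_\infty\|_k\|G\|_\infty.
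\]
By \eqref{commutator}, commuting $A$ with a derivative of order at most $k$ in $AG$ produces an error bounded by $CK$ in $L^2$. Testing \eqref{weak} with $\partial^{2\alpha}\Pi$ thus gives $\|\partial^\alpha G\|_0\le CK$ for $|\alpha|\le k$. Next,
\[
\partial_rG'=\sqrt\mu\,\nabla G_n,\qquad\partial_r(AG-F)_n=-\sqrt\mu\,\nabla\cdot(AG-F)'.
\]
Since $A_{nn}\ge c$, it follows that $\|\partial^\alpha\partial_r^{l+1}G\|_0\le C\|\nabla\partial^\alpha\partial_r^lG\|_0+CK$ for $|\alpha|+l\le k-1$. By induction on $l$, we get $\|G\|_k\le CK$. We absorb $\|G\|_{k-1}$ by interpolation, and also $\|G\|_\infty$ when $k=2$. For $k>2$ we then use $\|G\|_\infty\le C\|G\|_2\le C\|F\|_2$.
\end{proof}

If $\Pi_1,\Pi_2$ correspond to $(A_1,F_1)$ and $(A_2,F_2)$, then
\begin{equation}\label{difference}
\Pi_1-\Pi_2\ \text{ solves \eqref{weak} with }\ A=A_1,\quad F=F_1-F_2-(A_1-A_2)\nabla_\mu\Pi_2.
\end{equation}

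We now separate the hydrostatic part of the pressure:
\[
q=q_h+\Pi,\qquad q_h:=g\rhob\eta+g\delta h\int_r^0\rho\,dr'.
\]
Then $\Pi\in\mathcal H$, and the momentum equation becomes
\begin{equation}\label{momentum}
\varrho\,\Dt u+D\Pi+(\nabla^\varphi q_h,0)=0.
\end{equation}
Since $\partial_t^\varphi$ commutes with $D$ and the bottom is fixed, $\partial_t^\varphi u$ is divergence free and tangent to the bottom. In other words, $\int_Sh\,\partial_t^\varphi u\cdot D\phi=0$ for $\phi\in\mathcal H$. So $\Pi$ solves \eqref{weak} with
\begin{equation}\label{AF}
\begin{gathered}
A=\frac h\varrho\,Q^TQ,\qquad F=-hQ^T\Big(\epsilon\tilde u\cdot Du+\frac1\varrho(\nabla^\varphi q_h,0)\Big),\\
\text{where }D=Q\nabla_\mu,\qquad Q:=\begin{pmatrix}I_d&-\sqrt\mu\,\nabla\varphi/h\\0&1/h\end{pmatrix}.
\end{gathered}
\end{equation}
These formulas define the pressure, and hence $a$, for any state.

To cover the regime where $\gamma$ is large, we use the norm
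\[
\tn f:=\|f\|_2+(1+\gamma)^{-1}\|f\|_{s-1}.
\]
By \eqref{moser}, it satisfies $\tn{f_1f_2}\le C\tn{f_1}\,\tn{f_2}$, with $C$ independent of $\gamma$.

\begin{proposition}\label{p:pressure}
Every solution of \eqref{Enu}, with $\nu\in[0,\mu]$, satisfies
\begin{gather}
\tn{\Dt u}\lesssim1,\qquad\|q\|_s\lesssim1+\gamma,\qquad\|D_nq\|_{s-1}\lesssim1+\lambda,\label{pressure}\\
|a|_\infty\lesssim1,\qquad|\nabla a|_\infty+|\partial_th|_\infty+\|\partial_t\varrho\|_\infty\lesssim\epsilon,\qquad|\partial_ta|_\infty\lesssim\kappa.\label{taylor}
\end{gather}
\end{proposition}
\begin{proof}
We have $\|\delta\rho\|_3\lesssim1$ and $\|\delta\rho\|_s\lesssim\gamma$. Hence $\|q_h\|_3\lesssim1$ and $\|q_h\|_s\lesssim1+\gamma$. By Lemma~\ref{l:field} and \eqref{composition},
\[
\tn{\varrho^{-1}-\rhob^{-1}}+\|A-A_\infty\|_3+\tn{A-A_\infty}+\tn F\lesssim1.
\]
Lemma~\ref{l:elliptic}, with $k=2$ and $k=s-1$, gives $\tn{\nabla_\mu\Pi}\lesssim1$. Now \eqref{pressure} follows from \eqref{momentum}, Poincar\'e's inequality and $D_nq=D_n\Pi-g\gamma\rho$.

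Next, $a=(g\varrho-\epsilon h^{-1}\partial_r\Pi)_{|r=0}$ and $\|\partial_r\Pi\|_3\lesssim\sqrt\mu(1+\gamma)\le2$. This bounds $a$ and $\nabla a$. Lemma~\ref{l:field} bounds $\partial_th$ and $\partial_t\varrho$. Together with \eqref{pressure}, it also gives
\begin{equation}\label{lipschitz}
\|\partial_t(u,\delta\rho)\|_{s-1}+|\partial_t\eta|_{s-1}\lesssim1+\gamma.
\end{equation}
The expressions $A$ and $\sqrt\mu\,F$ contain no negative power of $\mu$. Since $H^2$ is an algebra, they are Lipschitz functions of $(u,\delta\rho,\eta)\in H^3$ with values in $H^2$, with constant $O(1)$. Apply \eqref{difference} at two different times, and Lemma~\ref{l:elliptic} with $k=2$. We get $\|\partial_t\partial_r\Pi\|_2\le\sqrt\mu\,\|\partial_t\nabla_\mu\Pi\|_2\lesssim1+\gamma$, whence $|\partial_ta|_\infty\lesssim\epsilon(1+\gamma)\lesssim\kappa$.
\end{proof}

\subsection{The energy estimate}
For $|\alpha|=s$, let $\dot f$ be given by \eqref{good} and $a_\alpha:=a$. For $\alpha=0$, let $\psi:=0$, $\dot f:=f$ and $a_0:=g\rhob$. In both cases,
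\begin{equation}\label{top}
\dot q=a_\alpha\partial^\alpha\eta\qquad\text{at }r=0.
\end{equation}
With $\xi:=(\nabla^\varphi\rho,\partial_z\rho)$, we define
\begin{gather*}
\E_\alpha:=\int_Sh\varrho\,|\dot u|^2+\int_{\R^d}a_\alpha\big(|\partial^\alpha\eta|^2+\nu|\nabla\partial^\alpha\eta|^2\big),\\
\E:=\sum_{|\alpha|\in\{0,s\}}\E_\alpha+\|\omega\|_{s-1}^2+\|\rho\|_3^2+\mu\|\xi\|_{s-1}^2.
\end{gather*}

\begin{lemma}\label{l:equiv}
There is a non-decreasing function $\Phi$, depending only on $d,s,g,\rhob,M,c_*$, such that $\E\le\Phi(\Nn)$ and $\Nn\le\Phi(\E)$ whenever $h,\varrho,a\ge c_*/2$.
\end{lemma}
\begin{proof}
The first bound follows from $|a|_\infty\lesssim1$. Conversely, $\E$ controls $|\eta|_s+\sqrt\nu\,|\eta|_{s+1}$, hence the change of variables, and hence $\|\rho\|_3+\sqrt\mu\,\|\rho\|_s$. As $\partial^\alpha u=\dot u+\psi\partial_zu$, Lemma~\ref{l:divcurl} gives $\|u\|_s+\|D_nu\|_{s-1}\le C(\E)(1+\|u\|_3)$. We absorb $\|u\|_3$ by interpolating between $\|u\|_0$ and $\|u\|_s$.
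\end{proof}

\begin{proposition}\label{p:energy}
Every solution of \eqref{Enu} with $0<\nu\le\mu$ satisfies $\frac d{dt}\E\lesssim\kappa$.
\end{proposition}
\begin{proof}
\step{1}{Density and vorticity}
By Lemmas~\ref{l:field} and~\ref{l:transport}, and since $\Dt\rho=0$, it suffices to show that $\sqrt\mu\,\Dt\xi$ and $\Dt\omega$ are $O(\kappa)$ in $H^{s-1}$. Let $\tilde U:=(\tilde V,\tilde w)$. By \eqref{commute}, each component $\partial\rho$ of $\xi$ solves $\Dt\,\partial\rho=-\epsilon\,\partial\tilde U\cdot\xi$. Therefore
\[
\sqrt\mu\,\|\Dt\xi\|_{s-1}\lesssim\epsilon\big(\|\sqrt\mu\,\tilde U\|_s\|\rho\|_3+\|\tilde U\|_3\|\sqrt\mu\,\rho\|_s\big)\lesssim\epsilon.
\]
Again by \eqref{commute}, $\|\Dt\omega-\curl\Dt u\|_{s-1}\lesssim\epsilon$. The curl of the momentum equation is
\[
\varrho\curl\Dt u=-\gamma\big(\epsilon(\sqrt\mu\,\xi',\xi_n)\wedge\Dt u+g\,(\xi',0)\wedge e_n\big),
\]
where $(v\wedge\bar v)_{ij}:=v_i\bar v_j-v_j\bar v_i$. Using \eqref{pressure} and the algebra property of $\tn{\cdot}$, we obtain
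\[
\|\curl\Dt u\|_{s-1}\lesssim(1+\gamma)\gamma\tn\xi=\gamma(1+\gamma)\|\xi\|_2+\gamma\|\xi\|_{s-1}\lesssim\lambda.
\]

\step{2}{The interior and the bottom}
Let $|\alpha|\in\{0,s\}$. We claim that
\begin{equation}\label{quasilinear}
\|\varrho\,\Dt\dot u+D\dot q\|_0\lesssim\kappa,\qquad\|D\cdot\dot u\|_0\lesssim\epsilon\vee\beta,\qquad|(\dot u\cdot N)_{|r=-1}|_{1/2}\lesssim\beta.
\end{equation}
For $\alpha=0$ this is read off \eqref{Enu}. For $|\alpha|=s$, apply $\partial^\alpha$ to \eqref{Enu}. By Lemma~\ref{l:alinhac} and \eqref{pressure}, passing to the good unknowns costs $O((\epsilon\vee\beta)(1+\lambda))$ in the momentum equation and $O(\epsilon\vee\beta)$ in the divergence. The remaining interior terms are
\[
\gamma\|\partial^\alpha\rho\|_0\lesssim\lambda,\qquad\|[\partial^\alpha,\varrho]\Dt u\|_0\lesssim\epsilon\big(\|\delta\rho\|_3\|\Dt u\|_{s-1}+\|\delta\rho\|_s\|\Dt u\|_2\big)\lesssim\epsilon(1+\gamma).
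\]
At the bottom, $\dot u\cdot N=\beta[\partial^\alpha,\nabla b]\cdot V$. By \eqref{product}, its $H^{1/2}$ norm is at most $C\beta|b|_{s+3/2}|V_{|r=-1}|_{s-1/2}$. This proves \eqref{quasilinear}.

Since $\psi=0$ at the bottom, \eqref{pressure} gives $\|\dot q\|_0+|\dot q_{|r=-1}|_{-1/2}\lesssim1+\gamma$. We now use \eqref{identity} with the weight $h\varrho$, and then \eqref{green}, \eqref{quasilinear} and \eqref{top}:
\begin{equation}\label{interior}
\frac12\frac d{dt}\int_Sh\varrho\,|\dot u|^2=-\int_Sh\,\dot u\cdot D\dot q+O(\kappa)=-\int_{r=0}a_\alpha\partial^\alpha\eta\;\dot u\cdot N+O(\kappa).
\end{equation}
Green's formula is legitimate here because $\dot q\in H^1(S)$. Indeed, one can approximate $u$ in $H^s$ by smooth fields and read the integrals as duality products in $x$, between $H^1$ and $H^{-1}$ in $S$ and between $H^{1/2}$ and $H^{-1/2}$ on $\partial S$.

\step{3}{The surface}
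In this step everything is evaluated at $r=0$, where $\Dt=\partial_t+\epsilon\tilde V\cdot\nabla$ and $u=(1-\nu\Delta)\tilde u$. By Lemma~\ref{l:field} and the definition of $J$,
\begin{equation}\label{gain}
|\tilde U|_{s-1}+\sqrt\nu\,|\tilde U|_s+\nu|\tilde U|_{s+1}\lesssim1.
\end{equation}
Since $N\cdot\partial_zu=\partial_zw-\epsilon\nabla\eta\cdot\partial_zV$ is bounded, we may replace $\dot u$ by $\partial^\alpha u$ in the last integral of \eqref{interior}, with an error $O(\epsilon)$. One integration by parts then gives
\begin{equation}\label{key}
\begin{split}
\int a_\alpha\partial^\alpha\eta\;N\cdot\partial^\alpha u={}&\int a_\alpha\partial^\alpha\eta\;N\cdot\partial^\alpha\tilde u+\nu\sum_{j=1}^d\int a_\alpha\partial_j\partial^\alpha\eta\;N\cdot\partial_j\partial^\alpha\tilde u\\
&+\nu\sum_{j=1}^d\int\partial^\alpha\eta\,\big(\partial_ja_\alpha\,\partial_j\partial^\alpha\tilde w-\epsilon\,\partial_j(a_\alpha\nabla\eta)\cdot\partial_j\partial^\alpha\tilde V\big).
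\end{split}
\end{equation}
The second line is $O(\epsilon)$, by \eqref{taylor} and \eqref{gain}. For the first line, we differentiate the kinematic condition $\Dt\eta=\tilde w$:
\[
N\cdot\partial^\theta\tilde u=\Dt\,\partial^\theta\eta+R_\theta,\qquad R_\theta:=\epsilon\sum_{0<\theta'<\theta}\binom\theta{\theta'}\partial^{\theta'}\tilde V\cdot\nabla\partial^{\theta-\theta'}\eta\quad(\theta\ne0),
\]
and $R_0:=-\epsilon\tilde V\cdot\nabla\eta$. By \eqref{moser}, applied to $\nabla\tilde V$ and $\nabla^2\eta$, and by \eqref{gain},
\[
|R_\theta|_0\lesssim\epsilon\quad\text{if }|\theta|\le s,\qquad\sqrt\nu\,|R_\theta|_0\lesssim\epsilon\sqrt\nu\,(|\tilde V|_s+|\eta|_{s+1})\lesssim\epsilon\quad\text{if }|\theta|=s+1.
\]
Up to $O(\epsilon)$, the right-hand side of \eqref{key} is thus the sum of the integrals $\int a_\alpha f\,\Dt f$ for $f=\partial^\alpha\eta$ and $f=\sqrt\nu\,\partial_j\partial^\alpha\eta$. By \eqref{identity} and \eqref{taylor}, each of them equals $\frac12\frac d{dt}\int a_\alpha f^2+O(\kappa)$. Inserting this in \eqref{interior} gives $\frac d{dt}\E_\alpha\lesssim\kappa$.
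\end{proof}

\subsection{Uniqueness}
Following \cite{IPTT23}, we compare two solutions on the intersection of their domains.

\begin{proposition}\label{p:unique}
Let $\nu=\tau=0$. Two solutions on $[0,t_1]$ with the same initial state coincide, provided that one of them has $\inf a>0$.
\end{proposition}
\begin{proof}
Here the constants may depend on the parameters and on both solutions, which we label by $\pm$. It suffices to prove that they agree for a short time, so by \eqref{taylor} we may assume that $\inf a^\pm>0$. We work in the variables $(x,z)$. By \eqref{pressure} and \eqref{lipschitz}, the functions $u^\pm,\rho^\pm$ are bounded and Lipschitz, and $\partial_z^2q^\pm$ is bounded.

Let $\Omega:=\Omega_t^+\cap\Omega_t^-$. Its upper boundary $\Sigma$ is the graph of $\epsilon\eta^\flat$, where $\eta^\flat:=\min(\eta^+,\eta^-)$, and we set $N^\flat:=(-\epsilon\nabla\eta^\flat,\mu^{-1/2})$. Define
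\[
v:=u^+-u^-,\quad\pi:=q^+-q^-,\quad\zeta:=\eta^+-\eta^-,\quad e:=\tfrac12\big(\varrho^+|v|^2+(\rho^+-\rho^-)^2\big).
\]
Subtracting the equations gives $\partial_te+D\cdot(\epsilon e\,u^++\pi v)=O(e)$ in $\Omega$. There is no flux through the bottom, so
\[
\frac d{dt}\int_\Omega e=\epsilon\int_\Sigma e\,(\partial_t\eta^\flat-u^+\cdot N^\flat)\,dx-\int_\Sigma\pi\,v\cdot N^\flat\,dx+O\Big(\int_\Omega e\Big).
\]
Almost everywhere, $\partial_t\eta^\flat-u^+\cdot N^\flat$ equals $0$ or $-v\cdot N^\flat$. Since $\sqrt e$ is bounded and Lipschitz, the first term on the right is at most
\[
C\int_\Sigma e^{3/2}\,dx\le C\int_\Omega\big(e^{3/2}+|\partial_ze^{3/2}|\big)\le C\int_\Omega e.
\]
Where $\zeta=0$, we have $\pi=0$ on $\Sigma$. Where $\pm\zeta>0$, Taylor's formula in $z$ and the boundary conditions give, on $\Sigma$,
\[
\pi=a^\pm\zeta+O(\zeta^2),\qquad v\cdot N^\flat=(\partial_t+\epsilon\underline V^\pm\cdot\nabla)\zeta+O(|\zeta|),
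\]
where $\underline V^\pm$ is the trace of $V^\pm$ on its own surface. Let $\zeta_\pm$ be the positive and negative parts of $\zeta$. Since $a^\pm$ and $\underline V^\pm$ are Lipschitz,
\[
\int_\Sigma\pi\,v\cdot N^\flat\,dx=\frac12\frac d{dt}\int_{\R^d}\big(a^+\zeta_+^2+a^-\zeta_-^2\big)+O(|\zeta|_0^2).
\]
Gronwall's lemma shows that $\int_\Omega e+\frac12\int(a^+\zeta_+^2+a^-\zeta_-^2)$ remains zero.
\end{proof}

\subsection{Construction of the solution}\label{ss:existence}

\begin{theorem}\label{thm}
Let $d\in\{1,2\}$, let $s\ge4$ be an integer, and let $\epsilon,\beta,\delta\in[0,1]$ and $\mu\in(0,1]$. Let $(u_\ini,\rho_\ini,\eta_\ini)$ be a state, with $\tau=0$, such that \eqref{H1}--\eqref{H3} hold.
\begin{enumerate}
\item There are $T_{\max}\in(0,\infty]$ and a solution
\[
(u,\rho,\eta)\in C^0\big([0,T_{\max});H^s(S)^{d+2}\times H^s(\R^d)\big)
\]
of \eqref{euler}--\eqref{bc} with these data, such that $\inf a>0$ at each time. Any other solution with the same data agrees with it wherever both are defined.
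\item If $T_{\max}<\infty$, then
\[
\limsup_{t\to T_{\max}}\big(\|(V,\sqrt\mu\,w,\sqrt\mu\,\rho)\|_s+|\eta|_s+\|\omega\|_{s-1}\big)=\infty\qquad\text{or}\qquad\liminf_{t\to T_{\max}}\,\inf_{\R^d}a=0.
\]
\item If \eqref{H4} holds, then $T_{\max}\ge T/(\epsilon\vee\beta\vee\frac\delta\mu)$, where $T>0$ depends only on $d,s,g,\rhob,M,c_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $\mu$, \eqref{H4} follows from \eqref{H3} after enlarging $M$. We may therefore assume it. All the parameters other than $\nu$ and $\tau$ are fixed.

\step{1}{Solving the filtered system}
Fix $\nu\in(0,\mu]$ and $\tau$. For $k\in\{s-1,s\}$, let $Y^k:=H^k(S)^{n+1}\times H^{k+1}(\R^d)$. Take $y=(u,\rho,\eta)\in Y^k$ with $\inf h>0$ and $\inf\varrho>0$, without any constraint on $u$. We define $q$ and $Z:=-\varrho^{-1}(Dq+g\gamma\rho\,e_n)$ by
\begin{equation}\label{Z}
D\cdot Z=\epsilon\sum_{i,j}D_i\tilde u_j\,D_ju_i,\qquad(Z\cdot N)_{|r=-1}=\epsilon\beta\,\nabla^2b\,(V,V),\qquad q_{|r=0}=g\rhob\eta.
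\end{equation}
The first two right-hand sides, $f_1$ and $f_2$, lie in $H^{k-1}(S)$ and $H^{k-1/2}(\R^d)$. Let $\chi\in H^{k+1}(S)$ solve the constant coefficient problem $\Delta_{x,r}\chi=hf_1$, $\partial_r\chi_{|r=-1}=f_2$, $\chi_{|r=0}=0$. By \eqref{piola}, the problem \eqref{Z} says that $q-g\rhob\eta$ solves \eqref{weak}, with $A$ as in \eqref{AF} and
\[
F=-(\nabla\chi,\sqrt\mu\,\partial_r\chi)-h\varrho^{-1}Q^T(g\rhob\nabla\eta,g\gamma\rho).
\]
Since $\eta\in H^{k+1}$, both $F$ and $A-A_\infty$ lie in $H^k$. Lemma~\ref{l:elliptic} gives $q\in H^{k+1}$ and $Z\in H^k$.

The trace $\tilde u_{|r=0}=Ju_{|r=0}$ lies in $H^{k+3/2}$, so the field $B$ of \eqref{B} lies in $H^k$. We make it tangent to the bottom by setting
\[
B^\sharp:=B+r\,e^{-(1+r)\Lambda}(\sigma_{|r=-1})\,e_n\in H^k(S)^n,\qquad\Lambda:=(1-\Delta)^{1/2}.
\]
By \eqref{difference}, the map $y\mapsto(Z,B^\sharp,\tilde u_{|r=0})$ is bounded and Lipschitz from $Y^k$ to $H^k\times H^k\times H^{k+1}$, on bounded sets where $h$ and $\varrho$ stay away from zero. Consider the system
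\begin{equation}\label{picard}
(\partial_t+B^\sharp\cdot\nabla_{x,r})(u,\rho)=(Z,0),\qquad(\partial_t+\epsilon\tilde V_{|r=0}\cdot\nabla)\eta=\tilde w_{|r=0},
\end{equation}
with a state in $Y^s$ as initial value. Starting from this state, define $y^{m+1}$ by solving the linear transport equations \eqref{picard}, with coefficients and sources computed from $y^m$. We apply Lemma~\ref{l:transport} three times.
\begin{itemize}
\item On a short interval, the iterates are bounded in $Y^s$, and $h,\varrho$ stay above half of their initial infima. Its length depends only on these infima and on the initial norm in $Y^s$.
\item The sources in the equations for $y^{m+1}-y^m$ are bounded in $Y^{s-1}$ by $C\|y^m-y^{m-1}\|_{Y^{s-1}}$. So the iterates converge in $C^0_tY^{s-1}$ to a solution $y\in L^\infty_tY^s$ of \eqref{picard}.
\item The lemma, applied to $y$ itself, gives $y\in C^0_tY^s$.
\end{itemize}
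At the bottom, \eqref{Z} and \eqref{picard} give $(\partial_t+\epsilon V\cdot\nabla)(u\cdot N)=0$, so $u\cdot N$ remains zero there. Hence $B^\sharp=B$ and $\partial_t+B\cdot\nabla_{x,r}=\Dt$. Then \eqref{commute} and \eqref{Z} give $\Dt(D\cdot u)=0$, so $D\cdot u=0$. We have found a solution of \eqref{Enu}. It can be continued as long as $\Nn$ is bounded and $h,\varrho$ stay away from zero.

\step{2}{The initial data}
We restrict the data to a slightly smaller domain with a smoother surface. Let $\eta^\nu_\ini:=J\eta_\ini$ and $\tau:=\epsilon|\eta^\nu_\ini-\eta_\ini|_\infty$, so that the new depth satisfies $h^\nu_\ini\le h_\ini$. For small $\nu$, set
\[
(u^\nu_\ini,\rho^\nu_\ini)(x,r):=(u_\ini,\rho_\ini)\big(x,(1+r)h^\nu_\ini/h_\ini-1\big).
\]
In the variables $(x,z)$ the fields are unchanged, so this is a state, and it lies in $Y^s$.

As $\nu\to0$, dominated convergence gives $\eta^\nu_\ini\to\eta_\ini$ in $H^s$ and $\sqrt\nu\,|\eta^\nu_\ini|_{s+1}\to0$. Hence $\tau\to0$, and $h^\nu_\ini/h_\ini-(1-\tau)\to0$ in $H^s$. The above composition therefore tends strongly to the identity on $H^k(S)$ for $0\le k\le s$: this holds for $k=0$ by density, and then by induction with the chain rule and \eqref{product}. Thus $(u^\nu_\ini,\rho^\nu_\ini)\to(u_\ini,\rho_\ini)$ in $H^s$. By \eqref{difference} and Lemma~\ref{l:elliptic} with $k=2$, the initial Rayleigh--Taylor coefficients converge uniformly. In particular $\E^\nu(0)\to\E(0)$, where $\E(0)$ is the energy of the given state, computed with $\nu=0$.

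\step{3}{A uniform time}
By \eqref{H1}--\eqref{H4} and Lemmas~\ref{l:divcurl} and~\ref{l:equiv}, there is $E_0$, depending only on $d,s,g,\rhob,M,c_*$, such that $\E^\nu(0)\le E_0$ for small $\nu$. Also $h,\varrho,a\ge\frac34c_*$ initially. As long as $\E^\nu\le E_0+1$ and $h,\varrho,a\ge c_*/2$, we have $\Nn\le\Phi(E_0+1)$. Propositions~\ref{p:pressure} and~\ref{p:energy} then give
\begin{equation}\label{uniform}
\E^\nu(t)\le\E^\nu(0)+C_1\kappa t,\qquad|\partial_th|+|\partial_t\varrho|+|\partial_ta|\le C_1\kappa,
\end{equation}
where $C_1$ depends on the same constants as $E_0$. Let $T:=\min(1,c_*/4)/(2C_1)$. By continuity, the solution of \eqref{Enu} exists and obeys these bounds on $I:=[0,T/\kappa]$. If $\kappa=0$, we take for $I$ any interval $[0,t_1]$.

\step{4}{The limit $\nu\to0$}
Uniformly in $\nu$, the functions $(u^\nu,\rho^\nu,\eta^\nu,q^\nu)$ are bounded in $H^s$, the first three are Lipschitz in time with values in $H^{s-1}$, and $a^\nu$ is bounded and Lipschitz in $(t,x)$. Along a subsequence, Ascoli's theorem gives convergence of $(u^\nu,\rho^\nu,\eta^\nu)$ in $C^0(I;H^{s-1}_{\rm loc})$ and locally uniform convergence of $a^\nu$. We may also assume that $q^\nu$ converges weakly-$*$ in $L^\infty(I;H^s)$. Since $\|\tilde u^\nu-u^\nu\|_{s-1}\lesssim\sqrt\nu$, we can pass to the limit in \eqref{Enu}. The limit is a solution on $I$ for $\nu=\tau=0$, with $a=\lim a^\nu$ and $h,\varrho,a\ge c_*/2$. It is unique by Proposition~\ref{p:unique}.

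\step{5}{Continuity in time}
For $\nu=0$, the energy $\E$ is the squared Hilbert norm of
\[
\Psi:=\Big(\big(\sqrt{h\varrho}\,\dot u,\sqrt{a_\alpha}\,\partial^\alpha\eta\big)_\alpha,\ \omega,\ \rho,\ \sqrt\mu\,\xi\Big).
\]
Each component is a sum of derivatives of order at most $s$ of $(u,\rho,\eta)$, multiplied by coefficients depending continuously on $h,\varrho,a,\nabla\varphi,\partial_zu$. These coefficients converge locally uniformly, both as $\nu\to0$ and as $t\to0$. So $\Psi^\nu(t)\rightharpoonup\Psi(t)$ weakly, and \eqref{uniform} gives $\E(t)\le\E(0)+C_1\kappa t$. Likewise $\Psi(t)\rightharpoonup\Psi(0)$ as $t\to0$, and the previous inequality makes this convergence strong.

The coefficients are continuous in time in $L^\infty$. We deduce in turn that $\eta\in H^s$, $\rho\in H^s$ and $\partial^\alpha u\in L^2$ are continuous at $t=0$. So is $u\in H^s$, by \eqref{normal} and the induction of Lemma~\ref{l:divcurl}. We can restart the construction at any time of $I$, so by uniqueness the solution is right-continuous. The equations are invariant under $(t,u)\mapsto(-t,-u)$, so it is also left-continuous. Taking the maximal solution with $\inf a>0$ proves (1) and (3).

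\step{6}{Blow-up criterion}
Suppose that $T_{\max}<\infty$, that the norm in (2) stays bounded, and that $a$ stays away from zero. The density is transported, so $\varrho\ge c_*$. Integrating \eqref{piola} in $r$ gives
\[
\partial_th+\epsilon\nabla\cdot(h\overline V)=0,\qquad\overline V:=\int_{-1}^0V\,dr.
\]
Since $\overline V$ is bounded in $W^{1,\infty}$, we get $h\ge c_*e^{-Ct}$. Thus \eqref{H1}--\eqref{H4} hold at all times $t<T_{\max}$ with fixed constants, which may depend on $\mu$. Restarting close to $T_{\max}$ extends the solution beyond it, a contradiction.
\end{proof}

\appendix
\section{Classical estimates}\label{app}
The following facts hold on $S$ and on $\R^d$, which have dimension at most $3$. See \cite[Chapter 13]{Tay11} and \cite[Appendix B]{Lan13}. We use freely the embedding $H^2\subset L^\infty$, the trace map $H^k(S)\to H^{k-1/2}(\R^d)$, and the interpolation inequalities
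\[
\|f\|_{k-1}\le\varepsilon\|f\|_k+C_\varepsilon\|f\|_0,\qquad\|f\|_\infty\le\varepsilon\|f\|_2+C_\varepsilon\|f\|_0.
\]
Let $\partial^i,\partial^j$ be derivatives in any direction, of orders $i,j$. Moser's inequalities are
\begin{align}
\|\partial^if_1\,\partial^jf_2\|_0&\le C\big(\|f_1\|_\infty\|f_2\|_k+\|f_1\|_k\|f_2\|_\infty\big),&&i+j\le k,\label{moser}\\
\|[\partial^i,f_1]f_2\|_0&\le C\big(\|\nabla_{x,r}f_1\|_\infty\|f_2\|_{k-1}+\|\nabla_{x,r}f_1\|_{k-1}\|f_2\|_\infty\big),&&i\le k,\label{commutator}\\
\|\Theta(f)\|_k&\le C(\Theta,\|f\|_\infty)\|f\|_k,&&\Theta\text{ smooth},\ \Theta(0)=0.\label{composition}
\end{align}
In dimension $m$, for $0\le k\le\min(k_1,k_2)$ and $k_1+k_2>k+\frac m2$,
\begin{equation}\label{product}
\|f_1f_2\|_{H^k}\le C\|f_1\|_{H^{k_1}}\|f_2\|_{H^{k_2}}.
\end{equation}

\begin{lemma}[Linear transport]\label{l:transport}
Let $0\le k\le m$ be integers with $m\ge3$, and let $B\in L^\infty_tH^m(S)$ be tangent to $\partial S$. For $F\in L^1_tH^k$ and an initial value in $H^k$, the equation $\partial_tf+B\cdot\nabla_{x,r}f=F$ has a unique solution in $L^\infty_tH^k$. It lies in $C^0_tH^k$, and
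\[
\frac d{dt}\|f\|_k^2\le C\|B\|_m\|f\|_k^2+2\|F\|_k\|f\|_k.
\]
For any bounded Lipschitz weight $W$,
\begin{equation}\label{identity}
\frac d{dt}\int Wf^2=2\int WfF+\int\big(\partial_tW+\nabla_{x,r}\cdot(WB)\big)f^2.
\end{equation}
The same statements hold on $\R^d$.
\end{lemma}
\begin{proof}
For existence and continuity in the whole space, see \cite[Section 3.2]{BCD11}. The flow of $B$ preserves $S$, so the case of the strip follows by extending $B$, $F$ and the initial value. Changing variables along the flow gives uniqueness and \eqref{identity}. Applying \eqref{identity} with $W=1$ to the derivatives of $f$, and bounding the commutators by \eqref{product}, gives the inequality.
\end{proof}

\end{document}
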